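\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb{N}}

\title{A short proof that the intermediate orders\\ of a Coxeter group are graded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-4em}

\begin{abstract}
  Carnevale, Dyer and Sentinelli proved that the partial order on a
  Coxeter group generated by an order ideal of reflections is graded.
  We give a short proof of their theorem in its full generality, by
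  induction on the length of a reflection. It needs neither the
  description of the Bruhat graph on cosets of reflection subgroups
  nor a computation in dihedral groups. We also shorten the proof that
  the parabolic projections preserve these orders.
\end{abstract}

\section{Introduction}\label{intro}

The left weak order and the Bruhat order of a Coxeter system $(W,S)$
are both generated by relations $w<tw$, where $t$ is a reflection that
lengthens $w$. The former allows only simple reflections, and the
latter allows the whole set $T$ of reflections. In both orders a
covering relation raises the length by exactly one. This is obvious
for the weak order, and for the Bruhat order it is the chain property;
see \cite[Ch.~2 and 3]{BB}.

Carnevale, Dyer and Sentinelli \cite{CDS} studied the order $\leq_X$
obtained by allowing the reflections in a given set $X\subseteq T$.
Their basic example is the \emph{$k$-intermediate order}, for which $X$
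consists of the reflections of length at most $2k+1$. More generally,
they let $X$ be an order ideal of a poset $(T,\sqsubseteq)$, whose
definition we recall in Section~\ref{sec:intermediate}. The purpose of
this article is to give a simpler proof of their main result
\cite[Theorem~3.3]{CDS}. In its statement, $Q^J(w)$ is the shortest
element of the coset $W_Jw$.

\begin{thmintro}
  For every order ideal $X$ of $(T,\sqsubseteq)$, the poset
  $(W,\leq_X)$ is graded, and its rank function is
  $\ell-\ell\circ Q^{S\cap X}$.
\end{thmintro}

We also give a short deduction of their second result
\cite[Theorem~3.7]{CDS}, which concerns the shortest element $P^J(w)$
of the coset $wW_J$.

\begin{thmintro}
  For every order ideal $X$ of $(T,\sqsubseteq)$ and every
  $J\subseteq S$, the function $P^J$ preserves the order $\leq_X$.
\end{thmintro}

Section~\ref{sec:preliminaries} contains the notation and one lemma on
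roots. The two theorems are proved in Section~\ref{sec:intermediate}
(Theorems~\ref{thm:graded} and~\ref{thm:proj}), and
Section~\ref{sec:pbs} gives examples and a problem.

The difficulty in the first theorem is to replace an arrow of the
Bruhat graph that raises the length by more than one with a path whose
labels are smaller for $\sqsubseteq$. In \cite{CDS} this takes three
ingredients. Claim~(i) in the proof of \cite[Proposition~3.3]{Dyer2}
finds a suitable coset of a dihedral reflection subgroup;
\cite[Theorem~1.4]{Dyer2} identifies the Bruhat graph on this coset
with that of the subgroup; and a property of dihedral groups, stated
there without proof, supplies the path. An analysis of palindromic
reduced words then determines the rank function.

We use none of these. Given an arrow $u\to v$ with label $t$, we take a
left descent $s$ of $t$. Either $u\to su\to sv\to v$ is the required
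path, or we take the path from $su$ to $sv$ given by induction and
lift it. The same lifting lemma shows that the new labels lie below
$t$. The resulting statement, Proposition~\ref{prop:refine}, is
implicit in \cite{CDS}; our contribution is the direct proof. Its
tools are classical. The lifting lemma is the usual argument for
Deodhar's lifting property (see \cite{Deodhar} and
\cite[\S 5.9]{Hum}), with a record kept of the labels, and passing
from $t$ to $sts$ is a step down in the root poset of Brink and
Howlett \cite{BH}.

\section{Notation and preliminaries}\label{sec:preliminaries}

We follow \cite{BB} for Coxeter groups. Throughout, $(W,S)$ is a
Coxeter system with identity $e$, length function $\ell$, set of
reflections $T$ and Bruhat order $\leq$. For $t\in T$, the relation
$w<tw$ just means $\ell(w)<\ell(tw)$, and likewise on the right. We
put $D_L(w):=\{s\in S: sw<w\}$ and $D_R(w):=\{s\in S: ws<w\}$. For
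$J\subseteq S$, let $W_J$ be the subgroup generated by $J$. The coset
$W_Jw$ has a unique shortest element $Q^J(w)$, which is its only
element with no left descent in $J$. The element $P^J(w)\in wW_J$ is
characterized in the same way by right descents; see
\cite[\S 2.4]{BB}. A poset is \emph{graded} with \emph{rank function}
$\rho$ if $\rho$ vanishes on the minimal elements and increases by one
along each covering relation.

The \emph{Bruhat graph} has vertex set $W$ and an arrow $u\to v$
whenever $vu^{-1}\in T$ and $\ell(u)<\ell(v)$. The \emph{label} of
this arrow is $vu^{-1}$. All paths are directed. The map
$w\mapsto w^{-1}$ sends arrows to arrows. If $D$ is a subgroup of $W$,
then a path through $w$ has all its labels in $D$ if and only if it
lies in the coset $Dw$.

A subgroup generated by reflections has a canonical set of Coxeter
generators, and it is called a \emph{dihedral reflection subgroup} if
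there are two of them. By \cite[Corollary~3.11]{Dyer}, these are
exactly the subgroups generated by two distinct reflections. The
reader may take this as the definition, since we need nothing else
about reflection subgroups.

In the geometric representation of $W$, every root is positive or
negative, and each $t\in T$ acts as the reflection in a positive root
$\alpha_t$. We use the following standard facts \cite[\S 4.4]{BB}, for
$w\in W$, $t\in T$ and $s\in S$:
\begin{itemize}
\item $w<tw$ if and only if $w^{-1}\alpha_t$ is positive;
  equivalently, $w<wt$ if and only if $w\alpha_t$ is positive;
\item $s$ permutes the positive roots other than $\alpha_s$, so that
  $\alpha_{sts}=s\alpha_t$ if $t\neq s$.
\end{itemize}

\begin{lem}\label{lem:roots}
  Let $s\in S$ and $t\in T\setminus\{s\}$.
  \begin{enumerate}
  \item If $u\to v$ has label $t$, then $su\to sv$ is an arrow, with
    label $sts$.
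  \item If $st<t$, then $\ell(sts)=\ell(t)-2$.
  \item If $st<t$ and $u\to v$ has label $t$, then $su<u$ implies
    $sv<v$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), the root $(su)^{-1}\alpha_{sts}=u^{-1}\alpha_t$ is
  positive. Now let $st<t$. Then the root
  $t\alpha_s=\alpha_s-c\,\alpha_t$ is negative, so $c>0$. It is not
  $-\alpha_s$, because $t\neq s$. Hence $st\alpha_s$ is negative and
  $sts<st$, which gives (2). For (3), the root
  $v^{-1}\alpha_s=u^{-1}\alpha_s-c\,u^{-1}\alpha_t$ is negative
  whenever $u^{-1}\alpha_s$ is.
\end{proof}

\section{Intermediate orders}\label{sec:intermediate}

We begin with the definitions of \cite{CDS}, where $\leq_X$ is denoted
by $\leq_{L^X}$.

\begin{dfn}
  For $X\subseteq T$, write $u\leq_X v$ if there is a path from $u$ to
  $v$, possibly with no arrows, whose labels all lie in $X$. For a
  subgroup $D$ of $W$, abbreviate $\leq_{T\cap D}$ to $\leq_D$.

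  The order $\sqsubseteq$ on $T$ is the reflexive and transitive
  closure of the following relation between $r$ and $t$: some dihedral
  reflection subgroup $D$ contains $r$ and $t$ and satisfies
  $r\leq_D t$.
\end{dfn}

For a dihedral reflection subgroup $D$ and $t\in T\cap D$, put
$$R(D,t):=\{r\in T: r<_D t\}.$$
Every $r\in R(D,t)$ lies in $D$, and so satisfies $r\sqsubset t$. If
$t\in T\setminus S$ and $s\in D_L(t)$, then $s\to st\to t$ and
$sts\to st\to t$ are paths, by Lemma~\ref{lem:roots}(2). Therefore
\begin{equation}\label{eq:below}
  s,\ sts\in R(D,t)\quad\text{whenever $D$ contains $s$ and $t$.}
\end{equation}

The next lemma lifts paths along a simple reflection. For $s\in S$ and
$R\subseteq T$, let
$$s*R:=\begin{cases} sRs, & \text{if } s\notin R;\\
  R\cup sRs, & \text{if } s\in R.\end{cases}$$
Note that $s*(T\cap D)=T\cap sDs$ for every subgroup $D$.

\begin{lem}\label{lem:lift}
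  Let $s\in S$, $R\subseteq T$ and $x\leq_R y$. If $sx<x$ or $y<sy$,
  then $sx\leq_{s*R}sy$.
\end{lem}
\begin{proof}
  Let $x=x_0\to\dots\to x_n=y$ have its labels in $R$. If no label is
  $s$, then $sx_0\to\dots\to sx_n$ is a path with labels in $sRs$, by
  Lemma~\ref{lem:roots}(1). Otherwise $s\in R$. Let $x_i\to x_{i+1}$
  be the first arrow labeled $s$ and $x_j\to x_{j+1}$ the last. Again
  by Lemma~\ref{lem:roots}(1), we have the path
  \begin{align*}
    &sx_0\to\dots\to sx_i=x_{i+1}\to\dots\to x_n\to sx_n
    &&\text{if } y<sy,\\
    &sx_0\to x_0\to\dots\to x_j=sx_{j+1}\to\dots\to sx_n
    &&\text{if } sx<x,
  \end{align*}
  and its labels lie in $R\cup sRs$.
\end{proof}

\begin{prop}\label{prop:refine}
  Let $u\to v$ have label $t$, with $\ell(v)-\ell(u)>1$. Then
  $u\leq_{R(D,t)}v$ for some dihedral reflection subgroup $D$
  containing $t$.
\end{prop}
\begin{proof}
  We use induction on $\ell(t)$. The hypothesis forces $t\notin S$.
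  Choose $s\in D_L(t)$ and put $t':=sts$. By Lemma~\ref{lem:roots},
  $su\to sv$ is an arrow with label $t'$, and $\ell(t')=\ell(t)-2$.

  If $u<su$ and $sv<v$, then $u\to su\to sv\to v$ is a path with
  labels $s,t',s$. By \eqref{eq:below} we can take
  $D=\langle s,t\rangle$.

  Otherwise, by Lemma~\ref{lem:roots}(3), $s$ is a left descent of
  both $u$ and $v$ or of neither. Thus
  $\ell(sv)-\ell(su)=\ell(v)-\ell(u)>1$, and by induction
  $su\leq_R sv$, where $R=R(E,t')$ for some dihedral reflection
  subgroup $E$ containing $t'$. Since $u<su$ or $sv<v$,
  Lemma~\ref{lem:lift} gives $u\leq_{s*R}v$. Put $D:=sEs$. It remains
  to check that $s*R\subseteq R(D,t)$.

  Let $r\in R$, so that $r<_E t'$. As $t'<st'$, Lemma~\ref{lem:lift}
  gives a path from $sr$ to $st'$ in the coset $Dst'=sE$. Inverting
  its vertices gives a path in $Es$, so $rs\leq_E t's$. As
  $t's<st's=t$, the same lemma now gives $srs\leq_D t$, and
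  $srs\neq t$ because $r\neq t'$. Hence $sRs\subseteq R(D,t)$.
  Finally, if $s\in R$, then $s\in E$ and $D=E$. In that case
  $t'<_D t$ by \eqref{eq:below}, so $R\subseteq R(D,t)$ as well.
\end{proof}

The main theorem follows at once.

\begin{thm}\label{thm:graded}
  For every order ideal $X$ of $(T,\sqsubseteq)$, the poset
  $(W,\leq_X)$ is graded, and its rank function is
  $\ell-\ell\circ Q^{S\cap X}$.
\end{thm}
\begin{proof}
  A covering relation of $\leq_X$ is an arrow $u\to v$ with a label
  $t\in X$. If $\ell(v)-\ell(u)>1$, then Proposition~\ref{prop:refine}
  gives a path from $u$ to $v$ whose labels $r$ all satisfy
  $r\sqsubset t$. These labels lie in $X$, and the path has more than
  one arrow because they differ from $t$. This is a contradiction, so
  $\ell(v)-\ell(u)=1$.

  Let $J:=S\cap X$. If $t\in X\setminus S$ and $s\in D_L(t)$, then
  $s\in J$ and $sts\in X$ by \eqref{eq:below}. By induction on
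  $\ell(t)$, it follows that $X\subseteq W_J$. So $Q^J$ is constant
  along covering relations, and $\ell-\ell\circ Q^J$ increases by one
  along each of them. A minimal element $w$ has no left descent in
  $J$, so $w=Q^J(w)$ and the function vanishes at $w$.
\end{proof}

The set $T_k:=\{t\in T:\ell(t)\leq 2k+1\}$ contains $S$, and it is an
order ideal because $r\sqsubset t$ implies $\ell(r)<\ell(t)$. Since
$Q^S(w)=e$ for all $w$, we obtain the result for the $k$-intermediate
orders.

\begin{cor}\label{cor:k}
  For each $k\in\N$, the length $\ell$ is a rank function of
  $(W,\leq_{T_k})$.
\end{cor}

\begin{oss}
  For Corollary~\ref{cor:k} alone, subgroups can be omitted. Replace
  $R(D,t)$ by $\{r\in T:\ell(r)<\ell(t)\}$. The last paragraph of the
  proof of Proposition~\ref{prop:refine} then reduces to the
  inequality $\ell(srs)\leq\ell(r)+2$.
\end{oss}

We turn to the projections. Applying Lemma~\ref{lem:roots}(1) to
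inverses gives, for $s\in S$,
\begin{equation}\label{eq:right}
  \text{if $u\to v$ and $v\neq us$, then $us\to vs$, with the same label.}
\end{equation}
So the construction of Lemma~\ref{lem:lift} can also be carried out on
the right.

\begin{lem}\label{lem:right}
  Let $X$ be an order ideal of $(T,\sqsubseteq)$. If $x\leq_X y$ and
  $s\in D_R(y)\setminus D_R(x)$, then $x\leq_X ys$.
\end{lem}
\begin{proof}
  By Theorem~\ref{thm:graded}, there is a path
  $x=x_0\to\dots\to x_n=y$ with labels in $X$ in which each arrow
  raises the length by one. For some $i$ we have
  $s\in D_R(x_{i+1})\setminus D_R(x_i)$. Then
  $\ell(x_{i+1}s)<\ell(x_is)$, so $x_{i+1}=x_is$ by \eqref{eq:right}.
  Let $j$ be the largest index with $x_{j+1}=x_js$. By
  \eqref{eq:right},
  $$x_0\to\dots\to x_j=x_{j+1}s\to\dots\to x_ns$$
  is a path with labels in $X$.
\end{proof}

\begin{thm}\label{thm:proj}
  For every order ideal $X$ of $(T,\sqsubseteq)$ and every
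  $J\subseteq S$, the function $P^J$ preserves the order $\leq_X$.
\end{thm}
\begin{proof}
  First let $J=\{s\}$, and let $u\to v$ have its label in $X$. If
  $v=us$, then $P^J(u)=P^J(v)$. Otherwise \eqref{eq:right} shows that
  $P^J(u)\leq_X y$ for some $y\in\{v,vs\}$. Either $y=P^J(v)$, or
  $ys<y$ and Lemma~\ref{lem:right} gives $P^J(u)\leq_X ys=P^J(v)$.

  Now let $J$ be arbitrary and $u\leq_X v$. As long as some $s\in J$
  is a right descent of $u$ or of $v$, apply $P^{\{s\}}$ to both
  elements. This preserves the relation between them and their cosets
  $uW_J$ and $vW_J$, and it lowers $\ell(u)+\ell(v)$. The process ends
  at $P^J(u)\leq_X P^J(v)$.
\end{proof}

\begin{oss}
  The reduction to the case $|J|=1$ is not new. Versions of it appear
  in \cite{CDS} and, for the Bruhat order of a quasiparabolic set, in
  \cite{RV}.
\end{oss}

\section{Examples and an open problem}\label{sec:pbs}

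Lemma~\ref{lem:lift} does not change the number of arrows of a path,
so the path constructed in Proposition~\ref{prop:refine} always has
three arrows. In the examples below, $W$ is the infinite dihedral
group and $S=\{a,b\}$.

\begin{ex}\label{ex:dihedral}
  The arrow $a\to abab$ has label $ababa$. Multiplying by $a$ gives
  $e\to bab$, and the first case of the proof replaces this arrow by
  $e\to b\to ab\to bab$, with labels $b,a,b$. Lifting at the middle
  arrow produces
  $$a\to ab\to bab\to abab,$$
  with labels $aba,b,a$. Each of the other three paths from $a$ to
  $abab$ with three arrows uses the label $babab$ or $abababa$. Hence
  $abab$ covers $a$ when $X=\{a,b,ababa\}$, and the conclusion of
  Theorem~\ref{thm:graded} fails for this set.
\end{ex}

\begin{ex}
  The set $X=\{a,b,aba,ababa\}$ is not an order ideal, since
  $bab\sqsubset ababa$. The only arrows with labels in $X$ that are
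  not relations of the left weak order are $a\to ab$, $ab\to aba$ and
  $a\to abab$. The last is not a covering relation, by
  Example~\ref{ex:dihedral}. So $(W,\leq_X)$ is nevertheless graded by
  $\ell$.
\end{ex}

Thus the hypothesis of Theorem~\ref{thm:graded} cannot be dropped, but
it is not a necessary condition.

\begin{prob}
  For a Coxeter system $(W,S)$, characterize the sets $X$ with
  $S\subseteq X\subseteq T$ for which $\ell$ is a rank function of
  $(W,\leq_X)$.
\end{prob}

\end{document}
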